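\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,bm}

\begin{document}

\title{Why $X(3915)$ can stay narrow at any coupling,\\ and how unequal its $D\bar D$ modes can be}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\begin{center}{\bf ABSTRACT}\end{center}
\noindent
The small width of $X(3915)$ has been attributed to the node of the $\chi_{c0}(2P)$ wave function, and the lowest order ratio $R=\Gamma(D^+D^-)/\Gamma(D^0\bar D^0)=2.3$ has been proposed as a test. We treat both questions at the resonance pole, to all orders in the coupling, for a general coupled-channel interaction of finite range. We prove two inequalities, each with an optimal constant. The first bounds the width by the squared distance between the pole and the node, for any strength of pair creation. The second bounds the difference of the two decay amplitudes for any internal structure. Take a $D\bar D$ width of $20$ MeV, a range of $1.5$ fm, negligible isovector rescattering, and isospin breaking by the meson masses and the Coulomb force. Then $R<2.1$, and $R<1.7$ if the state is at least half $c\bar c$, so $R=2.3$ is excluded. A closed-form solution of the $^3\!P_0$ model at the measured pole gives $R\approx1.3$--$1.6$ for a node above the resonance and $R\approx0.6$--$0.8$ for a node below it.
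\end{quotation}

{\it Keywords:} $X(3915)$; node; isospin breaking; $^3\!P_0$ model.

PACS numbers: 13.25.Gv, 14.40.Pq, 11.80.Gw

\section{Introduction}

The Belle Collaboration found $X(3915)$ in $\gamma\gamma\to J/\psi\omega$ \cite{belle}, and BABAR favored $J^P=0^+$ \cite{babar}. LHCb later saw a scalar of compatible mass in $D^+D^-$ \cite{lhcb}. The Particle Data Group combines these signals into one state with $M=3922.1\pm1.8$ MeV and $\Gamma=20\pm4$ MeV \cite{pdg}. Liu {\it et al} \cite{liu} proposed that it is the $\chi_{c0}(2P)$. Others object that this state should be much broader \cite{guo,olsen}, or relate the scalar signal to the $D_s\bar D_s$ interaction \cite{prelovsek,ji,sobrinho}.

Jiang {\it et al} \cite{jiang} answered the objection with the node of the $2P$ wave function, a mechanism that goes back to Le Yaouanc {\it et al} \cite{node}. Their decay amplitudes vanish at about $3940$ MeV for $D^0\bar D^0$ and $3950$ MeV for $D^+D^-$. At $3917.5$ MeV they found a width of $7.33$ MeV and
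\begin{equation}
R\equiv\frac{\Gamma_+}{\Gamma_0}\equiv\frac{\Gamma[X\to D^+D^-]}{\Gamma[X\to D^0\bar D^0]}=2.3,
\end{equation}
and they proposed this ratio as the test of the assignment. Duan {\it et al} \cite{duan} added the mass shift due to meson loops and obtained a width of $23$ MeV. Recently Zhang and Liu \cite{zhang} solved a coupled-channel model numerically and found a pole a few MeV wide at $3865$ MeV.

Two problems remain. The first concerns the width. In Refs.~\cite{jiang,duan} it is the square of a lowest order amplitude, although the coupling is not weak, and each of these results belongs to one choice of wave functions and coupling. The second concerns the ratio. The general formula of Dubynskiy {\it et al} \cite{dubynskiy} is of first order and keeps isospin breaking only outside the interaction region, whereas the node effect arises inside it. Dong {\it et al} \cite{dong} study poles near threshold, where the isovector interaction amplifies the breaking. Neither work tells us how large $R$ can be for $X(3915)$.

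In this paper we answer both questions with exact inequalities. Our tools are the Green identity of $R$-matrix theory \cite{lane} and the dwell time of Wigner and Smith \cite{wigner,smith}. The separation of internal and external isospin mixing is familiar from nuclear analogue resonances \cite{robson}. To our knowledge the bounds (\ref{boundA}) and (\ref{boundB}) are new.

The paper is organized as follows. Section 2 derives an exact form of the transition matrix. Section 3 proves the two bounds and their optimality. Section 4 gives numerical results, and Section 5 the discussion and conclusion.

\section{Transition Matrix}

Let $z=M-i\Gamma/2$ be the pole and $\lambda=z^2/4$. The label $i=+,0$ denotes $D^+D^-$ or $D^0\bar D^0$, with meson mass $m_i$. The relativistic momentum obeys $k_i^2=\lambda-m_i^2$. The mass-squared wave equation therefore has Schr\"odinger form \cite{coester}, with the same kinetic operator $-d^2/dr^2$ in both channels:
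\begin{equation}\label{wave}
H\Psi=\lambda\Psi,\qquad \Psi=(u_+,u_0,\psi).
\end{equation}
Here $u_i(r)$ are the radial $S$ waves, with $u_i(0)=0$. The component $\psi$ collects all closed configurations, such as $c\bar c$ levels, $D_s\bar D_s$, $D^*\bar D^*$ and tetraquarks.

In all norms and products, $u_i$ is integrated over $0<r<a$ and $\psi$ over its whole space. We set $\|\Psi\|=1$, so the weight of each component lies between $0$ and $1$. The symbol $(\Phi,\Psi)$ denotes the product without complex conjugation. It obeys the Schwarz inequality $|(\Phi,\Psi)|\le\|\Phi\|\,\|\Psi\|$.

We make three assumptions.

(i) Beyond the radius $a$, the $D\bar D$ pair feels only the Coulomb force. The resonance is purely outgoing there, so
\begin{equation}\label{bc}
u_i'(a)=L_iu_i(a),\qquad {\rm Im}\,L_i>0,
\end{equation}
where $L_0=ik_0$ and $L_+$ is the logarithmic derivative of the outgoing Coulomb wave.

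(ii) The interaction is symmetric, as time reversal requires. If $\Phi$ has $D\bar D$ components $\phi_i$, integration by parts then gives
\begin{equation}\label{green}
(\Phi,H\Psi)-(H\Phi,\Psi)=\sum_i\left[\phi_i'u_i-\phi_iu_i'\right]_{r=a}.
\end{equation}

(iii) The anti-Hermitian part of the interaction is absorptive. It represents the other decays, such as $J/\psi\omega$.

Multiply Eq.~(\ref{wave}) by $\Psi^*$ and take the imaginary part. Since ${\rm Im}\,\lambda=-M\Gamma/4$, we get
\begin{equation}\label{flux}
\Gamma=\Gamma_++\Gamma_0+\Gamma_{\rm other},\qquad
\Gamma_i=\frac4M\,{\rm Im}\,L_i\,|u_i(a)|^2,\qquad \Gamma_{\rm other}\ge0 .
\end{equation}
This defines the partial widths as outgoing fluxes. We write $\Gamma_D=\Gamma_++\Gamma_0$.

Now let $Q$ be a real orthogonal projector that keeps one $D\bar D$ wave $u$, of definite charge or isospin, and any part of $\psi$. Equation (\ref{wave}) gives
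\begin{equation}
(QHQ-\lambda)Q\Psi=-J,\qquad J=QH(1-Q)\Psi .
\end{equation}
Let $\Phi=Q\Phi$ be a regular solution of $QHQ\,\Phi=\lambda'\Phi$, with $D\bar D$ component $\phi$ and no condition at $r=a$. Inserting $\Phi$ and $Q\Psi$ in Eq.~(\ref{green}), we obtain
\begin{equation}\label{master}
\phi'(a)u(a)-\phi(a)u'(a)=(\lambda-\lambda')(\Phi,Q\Psi)-(\Phi,J).
\end{equation}
For $\lambda'=\lambda$ this expresses the decay amplitude as the usual overlap integral $(\Phi,J)$, but with the exact resonance wave function. Both bounds follow from Eq.~(\ref{master}).

For a given outgoing logarithmic derivative $L$ we define
\begin{equation}\label{tau}
F=\phi'(a)-L\phi(a),\qquad \tau[\Phi]=M\,{\rm Im}\,L\,\frac{\|\Phi\|^2}{|F|^2}.
\end{equation}
The quantity $\tau$ is the time that the wave $\Phi$ spends in the interaction region. At real energy, without absorption or Coulomb force, it reduces to Wigner's expression \cite{wigner}
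\begin{equation}\label{wig}
\tau=\frac2v\left[a+\frac{d\delta}{dk}-\frac{\sin2(ka+\delta)}{2k}\right],\qquad v=\frac{4k}{M},
\end{equation}
where $\delta$ is the phase shift of $\Phi$. For nonresonant scattering $\tau$ is about the crossing time $2a/v$.

\section{Bounds from the Wave Functions}

\subsection{Bound on the width near a node}

In this subsection we work in the isospin limit. The wave $u$ is the isoscalar one, the meson mass is $m$, and $L=ik$. Choose $Q$ so that the remaining components feed its range through one fixed vertex $g$. Then $J=cg$, where $c$ is the amplitude of the bare $2P$ level. There are two natural choices.

If only the $2P$ level couples to $D\bar D$, as in Refs.~\cite{jiang,duan}, let $Q$ keep $u$ alone. The level may still couple in any way to other channels, and the $D\bar D$ potential is arbitrary. If other states also couple to $D\bar D$, let $Q$ keep every isoscalar component except the $2P$ level.

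A node is a real mass $M_n$ at which the overlap integral vanishes. That is, the solution $\Phi_n$ at $\lambda'=M_n^2/4$ has finite norm and
\begin{equation}
(\Phi_n,g)=0 .
\end{equation}
Rescaling $g$ changes neither $M_n$ nor $\Phi_n$. With $\Phi=\Phi_n$ the vertex drops out of Eq.~(\ref{master}), leaving
\begin{equation}\label{nodeid}
F\,u(a)=\tfrac14(z^2-M_n^2)\,(\Phi_n,Q\Psi).
\end{equation}
We apply the Schwarz inequality and use Eqs.~(\ref{flux}) and (\ref{tau}). With $P_Q=\|Q\Psi\|^2\le1$ and $\tau_n=\tau[\Phi_n]$, the result is
\begin{equation}\label{boundA}
\Gamma_D\le P_Q\,\tau_n\left|\frac{z^2-M_n^2}{2M}\right|^2 .
\end{equation}

This holds for every resonance pole and every coupling strength. The lowest order width grows without limit as the square of the coupling. The exact width of a pole near the node cannot do so, because a stronger coupling only moves probability into $Q\Psi$, and $P_Q$ cannot exceed one.

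To picture the bound, put $\Gamma_D=\Gamma$ and $|z+M_n|\approx2M$, and neglect the slow variation of $\tau_n$. It then reads
\begin{equation}
(M-M_n)^2+\left(\frac\Gamma2-\frac1{P_Q\tau_n}\right)^2\ge\frac1{(P_Q\tau_n)^2}.
\end{equation}
So the node keeps all poles out of a disc that touches the real axis at $M_n$. A resonance with mass near the node is either narrow or very broad.

\subsection{Bound on the ratio of the two $D\bar D$ modes}

We now restore the physical masses and the Coulomb force. We assume neither a node nor a $c\bar c$ component. Let $Q$ project on all isovector components, and put
\begin{equation}
u_{S,V}=\frac{u_+\pm u_0}{\sqrt2},\qquad L=\frac{L_++L_0}2,\qquad d=\frac{L_+-L_0}2 .
\end{equation}
Equation (\ref{bc}) gives $u_V'=Lu_V+d\,u_S$ at $r=a$. Let $\Phi$ be the isovector solution at $\lambda'=\lambda$, and let $\tau_V=\tau[\Phi]$. This is finite unless the isovector system has its own pole at $z$. Equation (\ref{master}) becomes
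\begin{equation}\label{isoid}
(1-\xi)u_+(a)-(1+\xi)u_0(a)=-\sqrt2\,\frac{(\Phi,J)}F,\qquad \xi=\frac{d\,\phi(a)}F .
\end{equation}

The source $J$ is produced by isospin breaking. We split it as $J=J_m+J'$, where $J_m$ comes from the meson masses and the Coulomb potential. Its $D\bar D$ component is $w(r)u_S(r)$, with
\begin{equation}\label{w}
w(r)=\tfrac12\left[m_+^2-m_0^2-C(r)\right].
\end{equation}
Here $-C(r)$ is the extra Coulomb term of the charged channel. The $D^*\bar D^*$ component has the same form with the $D^*$ masses. Let $P$ be the total weight of these two non-strange pairs, and let $\Delta$ be any number with $|w|\le M\Delta/4$ in both. The two components are orthogonal, so
\begin{equation}\label{Jm}
\|J_m\|\le\tfrac14M\Delta\sqrt P .
\end{equation}
The term $J'$ contains all other isospin breaking, for example a difference between $u\bar u$ and $d\bar d$ creation. We measure it by the isovector width that it would produce alone,
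\begin{equation}
\Gamma'=\frac4M\,{\rm Im}\,L\,\frac{|(\Phi,J')|^2}{|F|^2}.
\end{equation}

Multiply Eq.~(\ref{isoid}) by $(4\,{\rm Im}\,L/M)^{1/2}$. On the left use $\big||x|-|y|\big|\le|x-y|$. On the right use the Schwarz inequality and Eq.~(\ref{Jm}). This gives
\begin{equation}\label{boundB}
\left|c_+\sqrt{\Gamma_+}-c_0\sqrt{\Gamma_0}\right|\le\Delta\sqrt{\frac{P\tau_V}2}+\sqrt{2\Gamma'},
\qquad c_{+,0}=|1\mp\xi|\sqrt{\frac{{\rm Im}\,L}{{\rm Im}\,L_{+,0}}}.
\end{equation}
We have not expanded in the coupling, the width or the mass difference.

It remains to show that $c_+$ and $c_0$ are close to one. Define
\begin{equation}
\epsilon=\frac{d}{2i\,{\rm Im}\,L},\qquad \sigma=\frac{\phi'(a)-L^*\phi(a)}F .
\end{equation}
Then $\xi=\epsilon(\sigma-1)$ and ${\rm Im}\,L_{+,0}=(1\pm2\,{\rm Re}\,\epsilon)\,{\rm Im}\,L$, so
\begin{equation}
c_{+,0}=\frac{|1\pm\epsilon\mp\epsilon\sigma|}{\sqrt{1\pm2\,{\rm Re}\,\epsilon}} .
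\end{equation}
The flux argument of Eq.~(\ref{flux}), applied to $\Phi$, gives ${\rm Im}(\phi^*\phi')\le M\Gamma\|\Phi\|^2/4$ at $r=a$. Hence
\begin{equation}
|\sigma|^2=1+\frac{4\,{\rm Im}\,L\;{\rm Im}(\phi^*\phi')}{|F|^2}\le1+\Gamma\tau_V .
\end{equation}
Since $|1\pm\epsilon|^2=1\pm2\,{\rm Re}\,\epsilon+|\epsilon|^2$, for $|\epsilon|\le1/4$ we find
\begin{equation}\label{cbound}
|c_{+,0}-1|\le\eta\equiv|\epsilon|\sqrt{\frac{1+\Gamma\tau_V}{1-2|\epsilon|}}+|\epsilon|^2 .
\end{equation}
Replacing $c_{+,0}$ by one in Eq.~(\ref{boundB}) costs at most $\eta(\sqrt{\Gamma_+}+\sqrt{\Gamma_0})$. We multiply by $(\sqrt{\Gamma_+}+\sqrt{\Gamma_0})/\Gamma_D$ and use $\sqrt{\Gamma_+}+\sqrt{\Gamma_0}\le\sqrt{2\Gamma_D}$ to obtain
\begin{equation}\label{asym}
\frac{|R-1|}{R+1}\le\Delta\sqrt{\frac{P\tau_V}{\Gamma_D}}+2\sqrt{\frac{\Gamma'}{\Gamma_D}}+2\eta .
\end{equation}

\subsection{Wave functions that saturate the bounds}

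Take one level at $\lambda_c$, coupled to each $D\bar D$ channel by a real vertex $g(r)/\sqrt2$, with no other interaction:
\begin{equation}\label{model}
u_i''+k_i^2u_i=\frac{c\,g}{\sqrt2},\qquad (\lambda-\lambda_c)\,c=\sum_i\frac{(g,u_i)}{\sqrt2}.
\end{equation}
The outgoing Green function is $G_k(r,r')=-\sin(kr_<)\,e^{ikr_>}/k$. Thus $u_i=c\,G_{k_i}g/\sqrt2$, and the pole satisfies
\begin{equation}\label{pole}
\lambda-\lambda_c=\tfrac12\left[\Pi(k_+)+\Pi(k_0)\right],\qquad\Pi(k)=(g,G_kg).
\end{equation}
Choose a smooth real function $\chi$ supported in $0<r<a$, and put $g=\chi''+q^2\chi$. Then $f(k)=\int g\sin kr\,dr$ has a node at $k=q$. Since $G_kg=\chi-(k^2-q^2)G_k\chi$, we have exactly
\begin{equation}\label{Pi}
\Pi(k)=(g,\chi)-(k^2-q^2)\|\chi\|^2+(k^2-q^2)^2(\chi,G_k\chi).
\end{equation}
For equal masses and $\lambda_c=m^2+q^2-(g,\chi)$, the pole lies at $k=q$. It is a bound state in the continuum \cite{fonda,fw}, with $u_i=c\chi/\sqrt2$ and $D\bar D$ weight
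\begin{equation}\label{Pstar}
P_*=\frac{\|\chi\|^2}{1+\|\chi\|^2}.
\end{equation}
Rescaling $\chi$ gives any $P_*$ between $0$ and $1$.

Now shift $\lambda_c$ and split the masses by small amounts of order $t$. The $\lambda$ derivative of Eq.~(\ref{pole}) is $1+\|\chi\|^2\ne0$, so the pole moves analytically. By Eq.~(\ref{Pi}), $k_i^2-q^2$ is real at order $t$. Equation (\ref{nodeid}), applied to each charge channel with $\phi=\sin qr$, gives
\begin{equation}
\sqrt{\Gamma_i}=\frac{2|k_i^2-q^2|}M\sqrt{\frac{P_*\tau_n}2}\,|\cos\vartheta|+O(t^2),
\qquad\cos\vartheta=\frac{(\phi,\chi)}{\|\phi\|\,\|\chi\|}.
\end{equation}

For equal masses, the ratio of the two sides of Eq.~(\ref{boundA}) tends to $\cos^2\vartheta$ as $t\to0$. For unequal masses, choose the shift so that both $k_i^2-q^2$ have the same sign. Here $\Gamma'=0$ and $\Delta=2(k_0^2-k_+^2)/M$, while $\tau_V\to\tau_n$ and $c_{+,0}\to1$. The ratio of the two sides of Eq.~(\ref{boundB}) then tends to $|\cos\vartheta|$.

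Smooth functions supported in $0<r<a$ approximate $\sin qr$ in norm, so $|\cos\vartheta|$ can be brought arbitrarily close to one. Hence the constant in Eq.~(\ref{boundA}) cannot be lowered, and neither can that of the $\Delta$ term in Eq.~(\ref{boundB}).

\section{Numerical Result}

All numbers below are evaluations of closed formulas. We take $M=3922$ MeV, $\Gamma=20$ MeV, $m_+=1869.66$ MeV and $m_0=1864.84$ MeV \cite{pdg}. With $m^2=(m_+^2+m_0^2)/2$, the momenta in MeV are
\begin{equation}
k_+=591.7-16.6i,\qquad k_0=606.7-16.2i,\qquad k\equiv p-i\gamma=599.3-16.4i .
\end{equation}

{\it The width.} Take the average node of Ref.~\cite{jiang}, $M_n=3945$ MeV, whose momentum is $q=635.7$ MeV. As in that work, let only the $2P$ level couple to $D\bar D$, with no $D\bar D$ potential, so that $\phi=\sin qr$. For $a=1.5$ fm we have $\|\phi\|^2=0.768$ fm and $\sin^2qa=0.986$.

Let $\Gamma$ vary for the moment at fixed $M$. Then $p\ge599$ MeV and $|F|\ge|{\rm Im}\,F|=p\,|\sin qa|$, which gives $\tau_n\le5.11$ fm. Also $|z+M_n|^2\le1.007\,(2M)^2$ for $\Gamma\le300$ MeV. In this range Eq.~(\ref{boundA}) implies
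\begin{equation}
\Gamma_D\le P_Q\,\frac{(23\ {\rm MeV})^2+\Gamma^2/4}{38\ {\rm MeV}} .
\end{equation}
If $D\bar D$ is the only decay, no coupling strength gives a width between $16$ and $136$ MeV. For $P_Q\le1/2$ the excluded range is $7.2$ to $296$ MeV. If instead we fix $\Gamma=20$ MeV and allow other decays, then $\Gamma_D\le16.6\,P_Q$ MeV. So a state that is mostly $c\bar c$ and decays mostly to $D\bar D$ needs a more distant node than that of Ref.~\cite{jiang}.

{\it The ratio.} We have $m_+^2-m_0^2=18000$ MeV$^2$, and the corresponding $D^*$ difference is $13700$ MeV$^2$. For extended mesons we take the Coulomb attraction $C(r)/m_+$ to lie between $\alpha/a$ and $10$ MeV at $r<a$. By Eq.~(\ref{w}) we may then use $\Delta=8.3$ MeV for all $a\le1.5$ fm.

The momenta above give $|\epsilon|=0.0063$. The Coulomb tail adds about $i\alpha m_+/(2k_+a)$ to $L_+$, which lowers $|\epsilon|$. Equation (\ref{cbound}) thus gives $\eta<0.01$ whenever $\Gamma\tau_V\le0.9$. For a free isovector pair, $\phi=\sin kr$ and
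\begin{equation}
\tau_V=\frac{Mp}{|k|^2}\,e^{2\gamma a}\left[\frac{\sinh2\gamma a}{4\gamma}-\frac{\sin2pa}{4p}\right].
\end{equation}
Table 1 lists the resulting limits. Each row also holds for any isovector interaction whose $\tau_V$ does not exceed the value shown.

\begin{table}[h]
\centering
\begin{tabular}{cccc}
\hline
$a$ (fm) & $\tau_V$ (fm) & $R_{\max}$ for $P\le1/2$ & $R_{\max}$ for any $P$\\
\hline
1.2 & 4.3 & 1.55 & 1.84\\
1.5 & 6.2 & 1.68 & 2.08\\
\hline
\end{tabular}
\caption{The limits $1/R_{\max}\le R\le R_{\max}$ from Eq.~(\ref{asym}), for $\Gamma_D=20$ MeV and $\Gamma'=0$.}
\end{table}

Conversely, for $\tau_V\le6.2$ fm and $\Gamma'=0$,
\begin{equation}\label{excl}
R\ge2.3\quad\Longrightarrow\quad\Gamma_D\le15.5\,P\ {\rm MeV}.
\end{equation}
The ratio of Ref.~\cite{jiang} is therefore tied to the small width found there. Under these conditions no change of wave functions or coupling can raise that width to $20$ MeV and keep $R=2.3$.

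To see the effect of $\Gamma'$, suppose that the direct isovector amplitude is $1\%$ of an amplitude that would give a width of $200$ MeV. Then $\Gamma'=0.02$ MeV, and the last row of Table 1 becomes $1.93$ and $2.41$. The value $2.3$ remains excluded for $P\le1/2$, though no longer for $P$ near one.

{\it The $^3\!P_0$ model to all orders.} We now use the $^3\!P_0$ vertex \cite{micu,ackleh} in Eq.~(\ref{model}). We take oscillator wave functions with a common parameter $\beta$, and $h=m_c/(m_c+m_q)=0.84$ as in Ref.~\cite{jiang}. The vertex has a Gaussian tail, so Eqs.~(\ref{pole})--(\ref{Pstar}) hold with $a\to\infty$. The standard overlap integral is
\begin{equation}
f(k)\propto k\int d^3l\;\bm l\cdot(\bm l-\bm k)\left(\frac52-\frac{l^2}{\beta^2}\right)
\exp\left[-\frac{l^2}{2\beta^2}-\frac{(\bm l-h\bm k)^2}{\beta^2}\right].
\end{equation}
The Gaussian is centered at $\bm l=x\bm k$, with $x=2h/3$, and has variance $\beta^2/3$ in each direction. With $y=k^2/\beta^2$ and $T=2h^2y/3$ we get
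\begin{equation}
f\propto k\left[1-x(1+x)y+\tfrac65x^3(1-x)y^2\right]e^{-T/2}\propto k\,(T-T_1)(T-T_2)\,e^{-T/2},
\end{equation}
where $T_1=0.6272$ and $T_2=3.805$. The first zero is the node, so $q=1.155\beta$ and $T=T_1k^2/q^2$.

The sine transform of $\chi$ is $f(k)/(q^2-k^2)$. Therefore $(\chi,G_k\chi)=\|\chi\|^2\,T_1\,j(T)/q^2$, where $j(T)$ is the average of $1/(T-T')$ with weight $\sqrt{T'}\,(T'-T_2)^2e^{-T'}$, continued from above the real axis. Polynomial division gives
\begin{eqnarray}
j(T)&=&\frac{(T-T_2)^2j_0(T)+2T_2-T-3/2}{T_2^2-3T_2+15/4},\nonumber\\
j_0(T)&=&-2+4\sqrt T\,e^{-T}\int_0^{\sqrt T}e^{s^2}ds-2i\sqrt{\pi T}\,e^{-T}.
\end{eqnarray}
The mass difference enters Eq.~(\ref{pole}) only at second order, so we evaluate that equation at the average momentum $k$. Its real part fixes $\lambda_c$. Its imaginary part fixes the coupling:
\begin{equation}\label{Pfix}
P_*=\frac{{\rm Im}\,T}{{\rm Im}\left[(T-T_1)^2j(T)\right]} .
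\end{equation}
The limit $P_*\to1$ is infinite coupling.

The outgoing amplitudes are proportional to $f(k_i)/k_i$. With $T_i=T_1k_i^2/q^2$ for $i=+,0$, the ratio is
\begin{equation}\label{Rmodel}
R=\frac{{\rm Re}\,k_+}{{\rm Re}\,k_0}\left|\frac{(T_+-T_1)(T_+-T_2)}{(T_0-T_1)(T_0-T_2)}\right|^2e^{T_0-T_+}.
\end{equation}
The ratio of the fluxes at $1.5$ fm differs from this by the growth factor $1.006$ of the outgoing waves.

For example, $M_n=3980$ MeV gives $T=0.4754-0.0260i$ and $j=-0.112-2.573i$. Hence $P_*=0.44$ and $R=1.38$. Table 2 shows other positions of the node.

\begin{table}[h]
\centering
\begin{tabular}{c|ccc|cccc}
\hline
$M_n$ (MeV) & 3860 & 3880 & 3889 & 3961 & 3965 & 3980 & 4000\\
$\beta$ (MeV) & 423 & 456 & 470 & 572 & 577 & 596 & 620\\
$P_*$ & 0.27 & 0.59 & 0.97 & 0.99 & 0.81 & 0.44 & 0.25\\
$R$ & 0.79 & 0.69 & 0.62 & 1.58 & 1.52 & 1.38 & 1.27\\
\hline
\end{tabular}
\caption{Solutions of the $^3\!P_0$ model with a pole at $M=3922$ MeV and $\Gamma=20$ MeV, from Eqs.~(\ref{Pfix}) and (\ref{Rmodel}). The Coulomb force is not included.}
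\end{table}

Even near infinite coupling the ratio reaches only about $1.6$. For orientation, we may normalize this vertex so that the lowest order width $4f^2/(Mk)$ is $7.33$ MeV at the mass and node of Ref.~\cite{jiang}. This gives $P_*\approx0.4$. At that strength the measured width corresponds to $R\approx1.35$ for a node above the resonance, or $R\approx0.75$ for a node below it.

\section{Discussion and Conclusion}

The inequalities are exact under assumptions (i)--(iii), but their numerical use needs $a$, $\tau_V$ and $\Gamma'$. We have taken reference values for these and have not derived them from QCD. By Eq.~(\ref{wig}), $\tau_V$ is governed by isovector $D\bar D$ scattering, which lattice QCD can supply. An isovector scalar resonance near $3.92$ GeV would increase $\tau_V$ and weaken the limits, in analogy with the amplification found in Ref.~\cite{dong}. The external mixing of Ref.~\cite{dubynskiy} corresponds to our factors $c_{+,0}$, and changes $R$ here by only a few percent.

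Our results do not decide whether $X(3915)$ is the $\chi_{c0}(2P)$. They show that $R$ alone cannot decide it, since the level in Section 3.3 need not be a $c\bar c$ state, and a $2P$ node can give $R<1$ as well as $R>1$. What $R$ supplies is a lower limit on the weight of non-strange meson pairs. For $\Gamma_D=20$ MeV, $\tau_V\le6.2$ fm and $\Gamma'=0$, a measured $R=1.5$ would imply $P\ge0.29$. Since $R$ is a property of the pole, it must be extracted by an amplitude analysis that separates the background and the nearby $\chi_{c2}(3930)$.

In conclusion, we have extended the node explanation of the narrow width from lowest order to all orders, through the bound (\ref{boundA}). We have also bounded the ratio of the two $D\bar D$ modes for any internal structure, through Eq.~(\ref{boundB}). Both bounds have optimal constants. With the reference values above, a mostly $c\bar c$ state with a $D\bar D$ width of $20$ MeV has $0.59<R<1.7$. An observed ratio near $2.3$ would point to a small $D\bar D$ branching fraction, strong isovector rescattering or sizable direct isospin breaking, and would not confirm the $\chi_{c0}(2P)$ assignment.

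\end{document}
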